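# A short proof of the second-order Caccioppoli estimate for the evolutionary symmetric φ-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burczak and Kaplický proved interior second-order estimates for parabolic systems with Orlicz growth $\varphi$. They treated the symmetric gradient when $\varphi''$ is almost increasing, and the full gradient without this restriction. We give one short proof of both theorems, using no shifted N-functions, no iteration lemma and no regularised problem. The proof also shows that the full-gradient estimates hold for the symmetric gradient without any monotonicity of $\varphi''$, a case they left open.

## 1. The result

### Setting

Let $\Omega\subset\mathbb R^d$ be a bounded domain and $I$ a compact interval. Let $\varphi\in C^1[0,\infty)\cap C^2(0,\infty)$ be an N-function with
$$G^{-1}\varphi'(s)\le s\varphi''(s)\le G\varphi'(s)\qquad(s>0).\tag{1}$$
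We study the system
$$u_t-\operatorname{div}A(P)=f,\qquad\text{where}\quad P=\nabla u\quad\text{or}\quad P=Du=\tfrac12(\nabla u+\nabla u^T).$$
We assume that for all matrices $\xi,\zeta$ (symmetric ones if $P=Du$)
$$\begin{aligned}(A(\xi)-A(\zeta)):(\xi-\zeta)&\ge\nu\,\varphi''(|\xi|+|\zeta|)\,|\xi-\zeta|^2,\\ |A(\xi)-A(\zeta)|&\le\Lambda\,\varphi''(|\xi|+|\zeta|)\,|\xi-\zeta|.\end{aligned}\tag{2}$$
Here $\nu,\Lambda>0$, and the right sides are $0$ when $\xi=\zeta=0$. Subtracting a constant, we assume $A(0)=0$. If $P=Du$, then $A$ is taken symmetric-valued, since only its symmetric part enters the weak formulation in [BK]. Put
$$V(\xi)=\sqrt{|\xi|\varphi'(|\xi|)}\,\frac{\xi}{|\xi|},\qquad V(0)=0,\qquad \mu=\inf_{s>0}\varphi''(s)\ge0 .$$

Let $f\in L^2(\Omega\times I)$. A *solution* is a function $u\in C(I;L^2(\Omega))$ with $\varphi(|\nabla u|)\in L^1(\Omega\times I)$ such that
$$\int_\Omega (u(t_2)-u(t_1))\cdot v=\int_{t_1}^{t_2}\!\!\int_\Omega \big(f\cdot v-A(P):\nabla v\big)\tag{3}$$
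for all $t_1<t_2$ in $I$ and all $v\in C_c^\infty(\Omega)$. Every local weak solution in the sense of [BK] is a solution.

Fix concentric balls $B_r\subset B_R\Subset\Omega$ with $\ell=R-r>0$. Write $J_\rho=(t_0-\rho^2,t_0+\rho^2)$ and $Q_\rho=B_\rho\times J_\rho$. An integral $\int|\nabla g|^2$ means $+\infty$ if $\nabla g\notin L^2$, and terms with the factor $\mu$ are omitted if $\mu=0$. Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $d,G,\nu,\Lambda$.

We call $\varphi''$ *almost increasing* if $\varphi''(s)\le K\varphi''(s')$ whenever $s\le s'$. This includes $s=0$ when $\varphi''(0)$ exists, so that then $\mu\ge\varphi''(0)/K$.

**Theorem.** *Let $u$ be a solution, with $P=\nabla u$ or $P=Du$. In (a) and (b) let $Q_R\Subset\Omega\times I$, and put*
$$\mathcal E=\sup_{t\in J_r}\int_{B_r}|\nabla u(t)|^2+\int_{Q_r}\big(|\nabla V(P)|^2+\mu|\nabla^2u|^2\big).$$

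**(a)** *For every $\varphi$ satisfying (1),*
$$\mathcal E\le\frac C{\ell^2}\int_{Q_R}\big(\varphi(|\nabla u|)+|\nabla u|^2\big)+C\ell^2\int_{Q_R}|\nabla f|^2 .$$

**(b)** *If $\varphi''$ is almost increasing, then for every $\delta\ge0$ with $\varphi''(\delta)>0$,*
$$\mathcal E\le\frac C{\ell^2}\Big(1+\frac K{\varphi''(\delta)}\Big)\int_{Q_R}\big(\varphi(|\nabla u|)+\varphi(\delta)\big)+C\ell^2\int_{Q_R}|\nabla f|^2 .$$
*If $P=Du$, the term $\varphi(|\nabla u|)$ may be replaced by $\varphi(|Du|)+\varphi(|u-\bar u(t)|/R)$, where $\bar u(t)$ is the mean of $u(t)$ over $B_R$ or any other measurable function of $t$.*

*In particular, if $\nabla f\in L^2_{\rm loc}$, then $\nabla u\in L^\infty_{\rm loc}(L^2_{\rm loc})$ and $\nabla V(P)\in L^2_{\rm loc}$. If also $\varphi''(0)>0$, then $\nabla^2u\in L^2_{\rm loc}$.*

**(c)** *For every $\varphi$ satisfying (1) and all $t_1<t_2$ in $I$, including the initial time,*
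$$\int_{B_r}|\nabla u(t_2)|^2+c\int_{t_1}^{t_2}\!\!\int_{B_r}|\nabla V(P)|^2\le\gamma\int_{B_R}|\nabla u(t_1)|^2+C\int_{t_1}^{t_2}\!\!\int_{B_R}\Big(\frac{\varphi(|\nabla u|)}{\ell^2}+(t_2-t_1)|\nabla f|^2\Big),$$
*where $\gamma=1$ if $f=0$ and $\gamma=3$ in general.*

### Previous results

Part (b) for $P=Du$ is the main theorem of Burczak and Kaplický [BK, Theorem 1], with all four of its estimates. They treat $K$ as a numerical constant. Parts (a) and (c) for $P=\nabla u$ are their Theorem 2, whose arXiv statement needs the small corrections explained in Section 5.

Their proof adapts the method of Diening and Ettwein [DE]. It uses shifted N-functions and their conjugates, a change of shift, and a high power of the cut-off chosen from the Boyd indices. A further step absorbs differences with shorter increments. The time derivative is handled by the density theorems of [EM]. Diening, Scharle and Schwarzacher [DSS, Section 3] obtain the full-gradient estimates for the model system with $f=0$, also by the method of [DE].

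For *stationary* systems with the symmetric gradient, second-order estimates are known under general Orlicz growth [DK, BD, GP]. The proofs in [DK, GP] solve problems with a higher-order perturbation, estimate their solutions, and pass to the limit.

### What is new

The difficulty lies in one term, the one in which the derivative falls on the cut-off function. We estimate it directly, with none of the tools just listed.

* If $\varphi''$ is almost increasing, one application of Cauchy–Schwarz suffices. This carries the classical argument for $p\ge2$ over to Orlicz growth, and it is all that [BK, Theorem 1] needs.
* For general $\varphi$ we move the difference off $A(P)$. The corresponding integration by parts for smooth solutions is well known, see [GP]. It is also suggested in [BK, Section 5.1], with the comment that it requires derivatives rather than differences. Lemma 2 below, a pointwise mean value inequality, makes it work with differences for both gradients.

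This yields (a) and (c) for $P=Du$ and every $\varphi$, including the subquadratic case asked about in a footnote in [BK, Section 5.2]. To my knowledge this is new for local solutions of the evolutionary system. As in [BK, Theorem 2], the term $\int|\nabla u|^2$ in (a) is not claimed to be finite automatically. Part (c) controls it by the data.

Besides textbook facts, we use one external result, the Korn inequality of [DRS]. As in [BK], it serves only to rewrite the right side of (b) in terms of $Du$.

## 2. Elementary facts

### The function φ

Integrating (1) gives
$$\lambda^{1/G}\varphi'(s)\le\varphi'(\lambda s)\le\lambda^G\varphi'(s)\qquad(\lambda\ge1).$$
Hence $\varphi$ and its conjugate $\varphi^*$ are doubling, and
$$\varphi(s)\simeq s\varphi'(s)\simeq s^2\varphi''(s).\tag{4}$$
In particular, $\varphi''$ takes comparable values at comparable arguments, and $|A(\xi)|\lesssim\varphi'(|\xi|)$. Replacing both $s$ and $z$ by $\max(s,z)$ and using (4), we get
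$$\varphi'(s)\,z\lesssim\varphi(s)+\varphi(z),\tag{5}$$
$$\varphi''(s)\,z^2\lesssim K\big(\varphi(s)+\varphi(z)\big)\quad\text{if $\varphi''$ is almost increasing.}\tag{6}$$

We also need the standard bound
$$|V(\xi)-V(\zeta)|^2\lesssim\varphi''(|\xi|+|\zeta|)\,|\xi-\zeta|^2.\tag{7}$$
To prove it, note that (1) gives $|V'(\xi)|+|V(\xi)|/|\xi|\lesssim\varphi''(|\xi|)^{1/2}$ for $\xi\neq0$. Let $|\zeta|\le|\xi|$ and $\xi\ne0$. If $|\xi-\zeta|\le|\xi|/2$, integrate $V'$ along the segment from $\zeta$ to $\xi$. Otherwise use $|V(\xi)-V(\zeta)|\le2|V(\xi)|\le4|\xi-\zeta|\,|V(\xi)|/|\xi|$.

### Averaged differences

Choose $\eta\in C_c^\infty(B_{r+\ell/3})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$, $|\nabla\eta|\lesssim\ell^{-1}$ and $|\nabla^2\eta|\lesssim\ell^{-2}$. Let $B'=B_{r+2\ell/3}$ and $0<\sigma<\ell/3$. For $|h|\le\sigma$ and $x\in B'$ write $\Delta_hg(x)=g(x+h)-g(x)$.

We average over the length and the direction of $h$:
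$$\langle F(h)\rangle=\frac1\sigma\int_0^\sigma\!\!\int_SF(s\omega)\,d\omega\,ds,$$
where $d\omega$ is the uniform probability measure on the unit sphere $S$. This average is invariant under $h\mapsto-h$, and $\langle h\otimes h\rangle=\kappa\,\mathrm{Id}$ with $\kappa=\sigma^2/(3d)$.

For $g\in L^2(B_R)$ put
$$[g]^2=\frac1\kappa\Big\langle\int\eta^2|\Delta_hg|^2\Big\rangle .$$
The usual facts about difference quotients hold in this averaged form (compare [BBM]):
$$[g]^2\le\int_{B_R}|\nabla g|^2,\qquad\int_{B_r}|\nabla g|^2\le\liminf_{\sigma\to0}\,[g]^2.\tag{8}$$
For the first, $\Delta_hg(x)=\int_0^1\nabla g(x+\theta h)h\,d\theta$ gives $\int_{B'}|\Delta_hg|^2\le\int_{B_R}|\nabla g\,h|^2$, and we average over $h$. For the second, take a matrix field $\Phi\in C_c^\infty(B_r)$. As $\sigma\to0$,
$$\frac1\kappa\Big\langle\int\Delta_hg\cdot\Phi h\Big\rangle=\frac1\kappa\Big\langle\int g\cdot(\Delta_{-h}\Phi)h\Big\rangle\longrightarrow-\int g\cdot\operatorname{div}\Phi .$$
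By Cauchy–Schwarz the left side has modulus at most $[g]\,\|\Phi\|_{L^2}$, and the claim follows by duality.

## 3. The cut-off term

This section does not use the equation. Fix a time at which $M=\int_{B_R}\varphi(|\nabla u|)$ is finite, and put $m_h(x)=|P(x)|+|P(x+h)|$. By $|P|\le|\nabla u|$, doubling, and Jensen's inequality along segments,
$$\int_{B'}\varphi(m_h)+\int_{B'}\varphi\Big(\frac{|\Delta_hu|}\sigma\Big)\lesssim M\qquad(|h|\le\sigma).\tag{9}$$
Let $k=\nabla(\eta^2)$, so that $|k|\lesssim\eta/\ell$ and $|\Delta_hk|\lesssim\sigma/\ell^2$. Define the dissipation $E$ and the cut-off term $X$ by
$$E=\Big\langle\int\eta^2\varphi''(m_h)|\Delta_hP|^2\Big\rangle,\qquad X=\Big\langle\int\Delta_h\big(A(P)\big):\Delta_hu\otimes k\Big\rangle .$$
By (4) and (9), $E\lesssim M<\infty$.

**Lemma 1.** $\displaystyle |X|\lesssim\frac\sigma\ell\sqrt{EM}+\frac{\sigma^2}{\ell^2}M.$

*Proof when $\varphi''$ is almost increasing, with a constant depending also on $K$.* By (2) and Cauchy–Schwarz, followed by (6) and (9),
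$$|X|\lesssim\frac\sigma\ell\sqrt E\,\Big\langle\int_{B'\cap\{m_h>0\}}\varphi''(m_h)\frac{|\Delta_hu|^2}{\sigma^2}\Big\rangle^{1/2}\lesssim\frac\sigma\ell\sqrt{KEM}.\qquad\square$$

A reader who wants only [BK, Theorem 1] can now go to Section 4. The general case rests on the following inequality.

**Lemma 2.** *For $u\in W^{1,1}(B_R)$ and either choice of $P$,*
$$|\langle\Delta_hu\rangle|\lesssim\sigma\,\langle|\Delta_hP|\rangle\qquad\text{a.e. in }B'.$$

*Proof.* Both sides are continuous maps from $W^{1,1}(B_R)$ to $L^1(B')$, so we may assume that $u$ is smooth. Let $L\xi=\xi$ if $P=\nabla u$, and $L\xi=2\xi-(\operatorname{tr}\xi)\,\mathrm{Id}$ if $P=Du$. In both cases
$$\operatorname{div}\nabla u=\operatorname{div}LP,$$
so $\nabla u$ and $LP$ have the same flux through every sphere. Therefore
$$\frac d{ds}\int_S\Delta_{s\omega}u(x)\,d\omega=\int_S\nabla u(x+s\omega)\,\omega\,d\omega=\int_S LP(x+s\omega)\,\omega\,d\omega=\int_S\big(L\Delta_{s\omega}P(x)\big)\,\omega\,d\omega,$$
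where the last step uses $\int_S\omega\,d\omega=0$. Integrating from $0$, we obtain for every $s\le\sigma$
$$\Big|\int_S\Delta_{s\omega}u\,d\omega\Big|\lesssim\int_0^\sigma\!\!\int_S|\Delta_{\rho\omega}P|\,d\omega\,d\rho=\sigma\langle|\Delta_hP|\rangle .$$
Now average over $s\in(0,\sigma)$. $\square$

*Proof of Lemma 1 for general $\varphi$.* Move the difference off $A(P)$ by a change of variables, using
$$\Delta_{-h}(\Delta_hu\otimes k)=-(\Delta_hu+\Delta_{-h}u)\otimes k-\Delta_{-h}u\otimes\Delta_{-h}k .$$
Since the average is invariant under $h\mapsto-h$, this gives
$$X=-2\int_{B'}A(P):\langle\Delta_hu\rangle\otimes k-\Big\langle\int_{B'}A(P):\Delta_hu\otimes\Delta_hk\Big\rangle .$$
We have $|A(P)|\lesssim\varphi'(|P|)\le\varphi'(m_h)$ for every $h$. So Lemma 2 yields
$$|X|\lesssim\frac\sigma\ell\Big\langle\int\eta\,\varphi'(m_h)|\Delta_hP|\Big\rangle+\frac{\sigma^2}{\ell^2}\Big\langle\int_{B'}\varphi'(m_h)\frac{|\Delta_hu|}\sigma\Big\rangle .$$
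By (4), $\varphi'\simeq\sqrt{\varphi\,\varphi''}$. Hence the first average is $\lesssim\sqrt{EM}$ by Cauchy–Schwarz and (9). The second is $\lesssim M$ by (5) and (9). $\square$

## 4. Proof of the theorem

### The energy identity

Fix $|h|\le\sigma$, and put $w=\Delta_hu$, $F=\Delta_h(A(P))$ and $g=\Delta_hf$ on $B'\times I$. By (3), $w_t=\operatorname{div}F+g$. Testing with $\eta^2w$ gives, for all $t_1<t_2$ in $I$,
$$\frac12\int\eta^2|w|^2\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\big(g\cdot\eta^2w-F:\nabla(\eta^2w)\big).\tag{10}$$

To justify this, let a subscript $\varepsilon$ denote mollification in $x$ with an even kernel. For small $\varepsilon$ and $x\in\operatorname{supp}\eta$, (3) shows that $w_\varepsilon(x,\cdot)$ is absolutely continuous with derivative $\operatorname{div}F_\varepsilon+g_\varepsilon$. The chain rule then gives (10) with $w_\varepsilon$ on the left and with $(\eta^2w_\varepsilon)_\varepsilon$ in place of $\eta^2w$ on the right.

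We have $\nabla w\in L^\varphi$, and $w\in L^\varphi$ by (9). Since $\varphi$ is doubling, $(\eta^2w_\varepsilon)_\varepsilon\to\eta^2w$ in $L^2$ with gradients converging in $L^\varphi$. Also $F\in L^{\varphi^*}$, because $|F|\lesssim\varphi'(m_h)$ and $\varphi^*(\varphi'(s))\le s\varphi'(s)\lesssim\varphi(s)$. Finally, $w_\varepsilon(t)\to w(t)$ in $L^2(\operatorname{supp}\eta)$ for every $t$. Letting $\varepsilon\to0$ proves (10).

### One differential inequality

We have $F:\nabla(\eta^2w)=\eta^2F:\Delta_hP+F:w\otimes k$, where for $P=Du$ we use that $F$ is symmetric. Average (10) over $h$ and divide by $\kappa$. It follows that $t\mapsto[u(t)]^2$ is absolutely continuous and, by (2), that for a.e. $t$
$$\frac12\frac d{dt}[u]^2+\frac{\nu E}\kappa\le\frac{|X|}\kappa+[f][u].$$
Lemma 1 and Young's inequality give $|X|\le\frac\nu2E+C\kappa\ell^{-2}M$. Hence
$$\boxed{\ \frac d{dt}[u]^2+\frac{\nu E}\kappa\le\frac C{\ell^2}\int_{B_R}\varphi(|\nabla u|)+2[f][u].\ }\tag{11}$$

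By (7) and the definition of $\mu$, we have $[V(P)]^2+\mu[P]^2\lesssim E/\kappa$. Moreover, $\nabla P$ controls $\nabla^2u$ in both cases, by the distributional identity
$$\partial_j\partial_lu_i=\partial_j(Du)_{il}+\partial_l(Du)_{ij}-\partial_i(Du)_{jl}.$$
So (8) and Fatou's lemma give
$$\int_{B_r}|\nabla u(t_2)|^2+c\int_{t_1}^{t_2}\!\!\int_{B_r}\big(|\nabla V(P)|^2+\mu|\nabla^2u|^2\big)\le\liminf_{\sigma\to0}Y_\sigma,\tag{12}$$
where
$$Y_\sigma=[u(t_2)]^2+\int_{t_1}^{t_2}\frac{\nu E}\kappa\,dt .$$
It remains to bound $Y_\sigma$ by integrating (11).

### Proof of (a)

We may assume that the right side of (a) is finite. Since $R^2-r^2\ge\ell^2$, there is $t_1\in(t_0-R^2,t_0-r^2)$ with
$$\int_{B_R}|\nabla u(t_1)|^2\le\ell^{-2}\int_{Q_R}|\nabla u|^2 .$$
By (8), the same bound holds for $[u(t_1)]^2$, and
$$2[f][u]\le\ell^{-2}\int_{B_R}|\nabla u|^2+\ell^2\int_{B_R}|\nabla f|^2.$$
Integrating (11) from $t_1$ to any $t_2\in\overline{J_r}$ therefore bounds $Y_\sigma$ by the right side of (a). Now apply (12). $\square$

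### Proof of (b)

By (6),
$$|\nabla u|^2\lesssim\frac K{\varphi''(\delta)}\big(\varphi(\delta)+\varphi(|\nabla u|)\big).$$
Inserting this into (a) proves the estimate.

For the version with $Du$ we use Korn's inequality [DRS, Theorem 6.13], in which $(\cdot)_B$ denotes the mean over $B$:

> If $\varphi$ and $\varphi^*$ are doubling, $B$ is a ball and $v\in W^{1,\varphi}(B;\mathbb R^d)$, then
> $$\int_B\varphi(|\nabla v-(\nabla v)_B|)\le C\int_B\varphi(|Dv-(Dv)_B|),$$
> where $C$ depends only on $d$ and the doubling constants.

Take $B=B_R$ and $v=u(t)$, which lies in $W^{1,\varphi}(B)$ for a.e. $t$ by Poincaré's inequality. Choose $\chi\in C_c^\infty(B)$ with $\int\chi=1$ and $|\chi|+R|\nabla\chi|\lesssim R^{-d}$. Integration by parts gives
$$(\nabla v)_B=\int_B\chi\,\big((\nabla v)_B-\nabla v\big)-\int_B(v-\bar u(t))\otimes\nabla\chi .$$
By Jensen's inequality, doubling and Korn's inequality,
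$$\int_B\varphi(|\nabla v|)\lesssim\int_B\varphi(|\nabla v-(\nabla v)_B|)+\int_B\varphi\Big(\frac{|v-\bar u(t)|}R\Big)\lesssim\int_B\varphi(|Dv|)+\int_B\varphi\Big(\frac{|v-\bar u(t)|}R\Big).$$
Integrate this over $J_R$. $\square$

### Proof of (c)

If $f=0$, integrate (11) and apply (8) and (12). In general, put $T=t_2-t_1$ and use $2[f][u]\le T^{-1}[u]^2+T[f]^2$. Multiply (11) by $\exp((t_2-t)/T)\in[1,3]$ and integrate to get
$$Y_\sigma\le3[u(t_1)]^2+C\int_{t_1}^{t_2}\big(\ell^{-2}M+T[f]^2\big)\,dt .$$
Again (8) and (12) finish the proof. $\square$

## 5. On the printed form of the full-gradient theorem

The arXiv statement of [BK, Theorem 2] differs from (a) and (c) in three details, and in each the printed form cannot hold in general. None of this affects their Theorem 1.

For the first two points take $\varphi(s)=s^4/4$, $A(\xi)=|\xi|^2\xi$, $r=1$, $t_0=0$ and $u=\varepsilon\,\theta(t/T)g(x)$. Here $0\ne g\in C_c^\infty(B_1)$, $\theta\in C_c^\infty(-1,1)$ and $\theta(0)=1$. Define $f$ by the equation.

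1. Their first estimate has $Cr^2$ in place of $C\ell^2$ in front of $\int|\nabla f|^2$. For $R\le2r$ this follows from (a), but it fails for unrestricted $R/r$. In the example, let $R\to\infty$, divide by $\varepsilon^2$ and let $\varepsilon\to0$. This would give $1\le CT^{-1}\int|\theta'|^2$ for every $T$.

2. Their second estimate has no term with $f$. In the example, with $t_1=-T$ and $t_2=0$, its left side is of order $\varepsilon^2$ and its right side is of order $\varepsilon^4$.

3. Their second estimate has the supremum in time plus the whole dissipation on the left, and coefficient $1$ on the initial term. Take the heat equation, $\varphi(s)=s^2/2$, and $u=n^{-1}e^{-n^2t}\sin(nx_1)$ for $0\le t\le1$. Letting $n\to\infty$ would give $\frac32|B_r|\le|B_R|$, which is false for $R$ close to $r$. Part (c) keeps the coefficient $1$ at each time when $f=0$, and it gives the form with the supremum with a larger constant.
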